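# Asymptotically exact ground state and excitations of Bose–Einstein condensates in strongly disordered traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falco [J. Phys. B **42**, 215303 (2009)] estimated the size and collective frequencies of a single disorder-pinned condensate with a Gaussian ansatz. We solve the underlying Gross–Pitaevskii problem in the limit of strong, short-range disorder, in one, two and three dimensions and for any number of fragments. The size and profile of the fragments are obtained with exact constants. The number of fragments beyond the first is Poisson distributed, and their populations and positions have explicit laws. The response of a fragment tends to a universal line shape. In one and three dimensions it contains no discrete breathing mode, and in three dimensions no discrete quadrupole mode. The low frequencies of the whole cloud remain random, and we find their distribution. In the stable range, dipolar forces change none of these limits.

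## Introduction

A weakly repulsive Bose gas in a strong random potential is held by rare, deep wells. Nattermann and Pokrovsky [1] described this state with a Larkin–Imry–Ma argument, and Falco [2] built their disorder energy into a time-dependent variational scheme. For a single fragment he found a size of the order of the Larkin length $\mathcal L$, and sharp breathing and quadrupole frequencies in the ratio 2. These were expected to be self-averaging. Their prefactor remained undetermined, and the ansatz could not describe several fragments.

The closest earlier theory of the fragmented state is that of Falco, Nattermann and Pokrovsky [3]. Starting from the optimal fluctuations of Halperin, Lax, Zittartz and Langer [4], they argued that the atoms occupy spherical wells with one bound state each. They obtained the sizes and energies, with their logarithms, up to numerical factors. The picture of localized states filled to a common chemical potential also appears in Lugan et al. [5]. Rigorous results exist for point scatterers on a line [6], for condensation into the lowest state of the Anderson model [7], and for the Kac–Luttinger model [8].

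For a single particle in white noise, the exponential tail of the lowest level is known for $d\le3$ [9,10]. The level statistics and eigenfunction shapes were found for $d=1$ in [11], and their analogues for $d=2,3$ were conjectured in [10]. We prove the single-particle estimates that we need as auxiliary steps.

In this paper we turn the picture of [3,5] into limit theorems for the interacting, trapped gas. They supply the constants, the full statistics of the fragments, and the excitation spectrum. We work within Gross–Pitaevskii theory at zero temperature. The small parameter is an inverse logarithm, so the limits may be approached slowly, and we do not estimate the rate.

Section 1.1 states the result for the ground state, which is proved in Sections 1.2–1.5. Section 2 treats the excitations. Section 3 supplies the facts needed for dipolar forces.

## 1. Ground state with disorder

### 1.1 Model and characteristic scales

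For $d\le3$ we minimize

$$
\mathcal E=\int\Big[\frac{\hbar^2}{2m}|\nabla\Psi|^2+(V_{\rm trap}+U)|\Psi|^2\Big]+\frac g2\langle|\Psi|^2,D|\Psi|^2\rangle,\qquad\int|\Psi|^2=N, \tag{1}
$$

with $g>0$. The trap is $V_{\rm trap}=\sum_i m\omega_i^2x_i^2/2$, with fixed ratios $\omega_i/\omega$, and $\ell=\sqrt{\hbar/m\omega}$.

For contact interactions $D=1$. For a dipolar gas in $d=3$, $D$ is the Fourier multiplier $1+\varepsilon_{dd}(3p_z^2/p^2-1)$, with fixed $-1/2<\varepsilon_{dd}<1$. In both cases $0<c\le D\le3$. The energy is then strictly convex in the density and has a unique positive minimizer. We write $\mu$ for its chemical potential.

The disorder is $U=\kappa\,\eta_b*\xi+c_b$. Here $\xi$ is unit white noise and $\eta_b=b^{-d}\eta(\cdot/b)$, where $\eta\ge0$ is smooth, even, compactly supported and of integral one. The constant $c_b$, specified in (C) below, only fixes the zero of energy. We define $\mathcal L=(\hbar^2/2m\kappa)^{2/(4-d)}$.

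Let $Q$ be the positive, radially decreasing, decaying solution of $-\nabla^2Q+Q=Q^3$. Put $P=\int Q^4$ and $\phi=Q/\|Q\|_2$. The virial identity gives $\int Q^2=(1-d/4)P$. The relevant scales are

$$
N_c=\frac{\hbar^2\mathcal L^{d-2}}{2mg}\Big(\frac{\ell}{\mathcal L}\Big)^{2d},\qquad \Lambda=\ln\frac{N_c}{N},\qquad r_*=\mathcal L\Big(\frac{P}{2\Lambda}\Big)^{1/(4-d)},\qquad E_*=\frac{\hbar^2}{2mr_*^2},
$$

$$
\Delta=\frac{2E_*}{(4-d)\Lambda},\qquad N_1=\Big(1-\frac d4\Big)\frac{\kappa^2}{gE_*},\qquad R_i=\sqrt{\frac{\Delta}{m\omega_i^2}}. \tag{2}
$$

In three dimensions, with scattering length $a$, $N_c\sim\ell^6/a\mathcal L^5$ is the estimate of [2,3] for the onset of superfluidity. We consider any sequence of parameters with

$$
\Lambda\to\infty,\qquad b/r_*\to0,\qquad t\equiv N/N_1\to\tau\in(0,\infty]. \tag{3}
$$

This covers the whole range $N_1\lesssim N\ll N_c$, and $b$ may vanish arbitrarily fast. Positions in the trap are measured by the vector $X$ with components $x_i/R_i$.

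**Result 1.** *There are a random number $K$ of centres $\mathbf x_j$, at mutual distances $\gg r_*$, and numbers $n_j>0$ with sum $t$, such that in probability $\mu/E_*\to-1$ and*

$$
\frac1N\int\Big|\,|\Psi|^2-\frac{N_1}{r_*^d}\sum_{j=1}^Kn_j\,\phi^2\Big(\frac{\mathbf x-\mathbf x_j}{r_*}\Big)\Big|\to0. \tag{4}
$$

*(a) If $\tau<\infty$, these variables have the following joint limit law. The number $K-1$ is Poisson with mean $\tau$. Given $K$, the $n_j$, listed in random order, are uniform on the simplex $\sum n_j=\tau$. The $X_j$ are standard Gaussian vectors, independent of each other and of the $n_j$.*

*(b) If $\tau=\infty$, then in probability $K/t\to1$, and the empirical distribution of $(n_j,X_j)$ tends to $e^{-n}dn\,\gamma(dX)$, where $\gamma$ is the standard Gaussian measure.*

In particular, the single fragment assumed in [2] occurs with limiting probability $e^{-N/N_1}$.

From now on lengths are measured in $r_*$, energies in $E_*$, and frequencies in $E_*/\hbar$. Set $\psi=\sqrt{g/E_*}\,\Psi$ and $\rho=\psi^2$. The rescaled energy is

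$$
\mathcal E=\langle\psi,H\psi\rangle+\tfrac12\langle\rho,D\rho\rangle,\qquad H=h+T,\quad h=-\nabla^2+U,\quad T=\tfrac12\Delta|X|^2 .
$$

The noise amplitude $\sigma$, the mass $G=\int\rho$ and the cloud radii satisfy

$$
\sigma^2=\frac{P}{2\Lambda},\qquad G=tG_1,\qquad G_1\!\int\phi^4=\Delta,\qquad R_1\cdots R_d=t\,e^{\Lambda}\Lambda^{O(1)}. \tag{5}
$$

We write $h[u]=\langle u,hu\rangle$ and call the Dirichlet eigenvalues of $h$ in a cube its *levels*. For random quantities, $o(\cdot)$ and $O(\cdot)$ are meant in probability. Four known results are used.

**(A) Sharp Gagliardo–Nirenberg inequality** [12]. For $E>0$,

$$
\|\nabla v\|_2^2+E\|v\|_2^2\ge P^{1/2}E^{1-d/4}\|v\|_4^2 .
$$

For $E=1$, nonnegative normalized functions that asymptotically saturate it converge to $\phi$ in $H^1$, after translations.

**(B) Gaussian inequalities** [13,14]. Let $\Phi$ be the normal distribution function, and let a set have Gaussian measure $\Phi(\alpha)$. Its enlargement by a Cameron–Martin ball of radius $r$ has measure at least $\Phi(\alpha+r)$ (Borell). Its translate by a vector of that ball has measure at least $\Phi(\alpha-r)$, by the Cameron–Martin formula. Finally, $\Phi^{-1}$ of the measure is concave under convex combinations of convex sets (Ehrhard).

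**(C) Renormalized heat equation** [15]. Let $d=2,3$, in units $\hbar^2/2m=\kappa=1$. There are constants $c_b$ such that the solution of $\partial_s\Theta_b=(\nabla^2-U)\Theta_b$, $\Theta_b(0)=1$, converges in probability as $b\to0$, uniformly on compact subsets of $(0,\infty)\times\mathbb R^d$. The limit $\Theta$ is the continuum solution with initial value 1. For $d=1$ we take $c_b=0$.

**(D) Localization formula** [16]. If $\sum\chi_i^2=1$, then

$$
h[u]=\sum_i h[\chi_iu]-\int\sum_i|\nabla\chi_i|^2u^2 .
$$

For cubes of side $L$ with integer centres, the $\chi_i$ can be chosen with $\sum|\nabla\chi_i|^2\le C/L^2$.

### 1.2 Distribution of the deep levels

The main difficulty is that $U$ is unbounded as $b\to0$. We therefore separate it into a rough part that does not bind and a square-integrable well.

Call a potential $U_0$ *$\delta$-flat* on a cube if there is a $C^2$ function $w$ with $|w-1|<\delta$ and $|(-\nabla^2+U_0)w|<\delta$ on the closed cube. Call $U$ *$(\delta,E)$-tame* there if

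$$
U=U_0-f,\qquad U_0\ \text{is }\delta\text{-flat},\qquad\|f\|_2\le P^{1/2}E^{1-d/4}.
$$

For $u=wv$ supported in the cube, integration by parts gives

$$
h[u]=\int w^2|\nabla v|^2+\int(Z_0-w^2f)v^2,\qquad Z_0=w(-\nabla^2+U_0)w,\quad|Z_0|\le2\delta. \tag{6}
$$

For small $\delta$ and $E'\ge E\ge1/2$, (A) then yields

$$
h[u]+(1+C\delta)E'\|u\|_2^2\ge P^{1/2}\big(E'^{\,1-d/4}-E^{1-d/4}\big)\|u\|_4^2. \tag{7}
$$

**Flatness has positive probability.** We claim that there is $p_0>0$ such that, for any fixed cube and $\delta$, $U$ is $\delta$-flat with probability at least $p_0$ once $\Lambda$ is large.

For $d=2,3$, the function $\Theta$ is continuous, nonnegative and not identically zero. By stationarity there is $s_0>0$ with $\Pr(\Theta(s_0,0)>0)=2p_0>0$. With $r=r_*/\mathcal L\to0$, take

$$
w(x)=\frac1{\Theta_b(s_0,0)}\int_0^1\Theta_b(s_0+r^2s,rx)\,ds,\qquad hw=\frac{\Theta_b(s_0,rx)-\Theta_b(s_0+r^2,rx)}{\Theta_b(s_0,0)} .
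$$

By (C), $w\to1$ and $hw\to0$ uniformly on the cube, in probability on the event $\Theta(s_0,0)>0$.

For $d=1$, solve $hw=0$ with $w(0)=1$, $w'(0)=0$. Put $Y=\int_0^xU$ and $k=w'-Yw$, so that $w'=Yw+k$ and $k'=-Y^2w-Yk$. Since $Y\to0$ locally uniformly in probability, $w\to1$. This proves the claim.

The Cameron–Martin norm of $f$ is at least $\|f\|_2/\sigma$. Borell's inequality therefore gives, uniformly in $E\ge1/2$,

$$
\Pr\big(U\text{ is not }(\delta,E)\text{-tame on the cube}\big)\le e^{-(1-o(1))\Lambda E^{2-d/2}}. \tag{8}
$$

**The tail of the lowest level.** A *cell* is a cube of side $\Lambda^5$. Let $e$ be its lowest level and $p(E)=\Pr(e<-E)$. Cover the cell by polynomially many cubes of large fixed side. Then (D), (7) and (8) give

$$
p(E)\le e^{-(1-o(1))\Lambda E^{2-d/2}}\quad\text{uniformly for }E\ge2/3. \tag{9}
$$

For a matching lower bound, fix $E'>E$ and put $f=E'Q^2(\sqrt{E'}x)$. The operator $-\nabla^2-f$ has ground energy $-E'$, and $\eta_b*f\to f$ in $L^2$. By (6), for small $\delta$, subtracting $\eta_b*f$ from any potential that is $\delta$-flat on a large fixed cube produces a level below $-E$. By (B),

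$$
p(E)\ge\Phi\big(\Phi^{-1}(p_0)-\sqrt{2\Lambda}\,E'^{\,1-d/4}\big).
$$

Hence $q(E)=\Phi^{-1}(1-p(E))$ satisfies $q(E)/\sqrt{2\Lambda}\to E^{1-d/4}$.

The level $e$ is a concave function of $U$, so $q$ is concave by Ehrhard's inequality. When concave functions converge to a differentiable limit, their one-sided derivatives converge locally uniformly. Thus

$$
-\frac{d\ln p}{dE}=(1+o(1))\,qq'=(1+o(1))\frac{E^{1-d/2}}{\Delta}\qquad(3/4\le E\le2).
$$

For any $E_0\to1$, we conclude that

$$
\frac{p(E_0-z\Delta)}{p(E_0)}\to e^z\ \text{ locally uniformly},\qquad\frac{p(E_0+z\Delta)}{p(E_0)}\le Ce^{-c\sqrt z}\quad(z\ge0). \tag{10}
$$

The second bound uses (9) when $E_0+z\Delta>2$.

### 1.3 Shape of the wells

Fix $L_0$ so that the error in (D) for cubes of side $L_0$ is at most $1/20$. Consider the cubes with integer centres within distance $2\Lambda$ of a cell. The cell is *regular* if:

1. $U$ is $(\delta,1+\delta)$-tame on all such cubes of side $L$;
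2. no two such cubes of side $L_0$, at distance at least 1 from each other, both have a level below $-3/4$.

The two levels in condition 2 are independent, each obeys (9), and $2(3/4)^{2-d/2}>1$. Together with (8), this shows that for fixed small $\delta$ and fixed $L$ a cell is irregular with probability at most $e^{-(1+c\delta)\Lambda}$. We let $\delta\to0$ and $L\to\infty$ so slowly that

$$
\Pr(\text{irregular})=O(\Lambda^{-n}e^{-\Lambda})\quad\text{for every }n. \tag{11}
$$

By (7) and (D), a regular cell has $e\ge-1-o(1)$. For $u$ supported in it, or in a cube of side $\Lambda$ that meets it,

$$
\|u\|_4^2\le C\big(h[u]+3\|u\|_2^2\big). \tag{12}
$$

Now take any sequence of regular cells with $e\to-1$. By (D), some $L_0$-cube meeting the cell has a level below $-3/4$. By condition 2, $h\ge-4/5$ in the cell outside a ball of fixed radius around that cube. Choose $\zeta$ equal to 0 on the ball and to 1 outside the concentric $L$-cube, with $|\nabla\zeta|\le C/L$.

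Let $u$ be a normalized eigenfunction of the cell with level $\lambda\le-9/10$. The identity

$$
h[\zeta u]=\lambda\|\zeta u\|_2^2+\|u\nabla\zeta\|_2^2
$$

gives $\zeta u\to0$ in $L^2$, and then in $L^4$ by (12). Write $(1-\zeta)u=wv$. The same identity for $1-\zeta$, with (6) and (12), shows that $v$ is bounded in $H^1$ and

$$
\|v\|_2\to1,\qquad\|\nabla v\|_2^2-\int fv^2=\lambda+o(1). \tag{13}
$$

For the ground state this implies

$$
\|\nabla v\|_2^2+\|v\|_2^2=\int fv^2+o(1)\le P^{1/2}\|v\|_4^2+o(1).
$$

Both (A) and the Cauchy–Schwarz inequality are therefore asymptotically saturated. After moving a suitable centre to the origin,

$$
u\to\phi\ \text{ in }L^2\cap L^4,\qquad f\to Q^2\ \text{ in }L^2. \tag{14}
$$

Since $\phi>0$ everywhere, the distance from the centre to the boundaries of the cell and of the $L$-cube diverges.

The operator

$$
A_\infty=-\nabla^2+1-Q^2
$$

has the simple ground state $\phi$ with eigenvalue zero, and essential spectrum $[1,\infty)$. If the second level of the cell lies below $-9/10$, its function $v$ is asymptotically orthogonal to $\phi$. By (13) and (14), the second level is therefore always at least $-1+c$.

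This gap and (12) justify first-order perturbation theory for an added potential with $\|W\|_2\to0$. The gap persists, and the lowest level becomes

$$
e+\int W\phi^2+o(\|W\|_2). \tag{15}
$$

The sequence of cells was arbitrary, so these statements are uniform over regular cells with $e=-1+o(1)$.

### 1.4 Fragmented state

Place cells on a lattice of period $\Lambda^5+1$. Their levels are independent. Cover the corridors between them by *patches*, which are cubes of side $\Lambda$ with bounded overlap. They can be chosen so that (D), applied to cells and patches together, has error $O(\Lambda^{-2})=o(\Delta)$.

Define $E_0$ by

$$
(2\pi)^{d/2}R_1\cdots R_d\,(\Lambda^5+1)^{-d}p(E_0)=t .
$$

By (5), $p(E_0)=e^{-\Lambda}\Lambda^{O(1)}$, so $E_0\to1$. For a cell or patch $\mathcal C_i$ with lowest level $e_i$, put

$$
T_i=\min_{\mathcal C_i}T,\qquad z_i=(e_i+T_i+E_0)/\Delta .
$$

By (10), the expected number of cells with $(z_i,X_i)\in dz\,dX$ is asymptotically

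$$
t\,e^z\,dz\,\gamma(dX). \tag{16}
$$

The second bound in (10) allows this limit to be integrated against any power of $(\bar z-z)_+$, for fixed $\bar z$.

**Defects.** Call the patches and the irregular cells *defects*. For fixed $\bar z$,

$$
\mathbb E\sum_{\rm defects}|\mathcal C_i|\,(\bar z-z_i)_+^2=o(t). \tag{17}
$$

There are three contributions.

- A cell contains $c\Lambda^{4d}$ independent copies of a patch, so a patch has a level below $-E$ with probability at most $C\Lambda^{-4d}p(E)$, for $E\ge2/3$. There are $O(\Lambda^{4d-4})$ patches per cell, each of volume $\Lambda^d$. They contribute $O(t\Lambda^{d-4})$.
- Irregular cells with $e_i\ge-2$ contribute only if $T_i\le2$. There are $te^\Lambda\Lambda^{O(1)}$ cells in that region, and each term is at most a power of $\Lambda$. By (11), their total is $o(t)$.
- Cells with $e_i<-2$ contribute at most $te^\Lambda\Lambda^{O(1)}e^{-1.2\Lambda}$, by (9).

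Replacing $\bar z$ by $\bar z+1$ in (17) also shows that the number of defects with $z_i<\bar z$ is $o(t)$.

**Filling the wells.** Define $z_*$ and the populations of the regular cells by

$$
n_j=(z_*-z_j)_+,\qquad\sum_jn_j=t,\qquad\mu_0=-E_0+z_*\Delta. \tag{18}
$$

Let $K$ be the number of occupied cells. We first find the statistics of this filling. Section 1.5 shows that it describes the true minimizer.

If $\tau=\infty$, the sums over cells have variance $O(t)$ and obey the law of large numbers. By (16) and (17), $t^{-1}\sum(z-z_j)_+\to e^z$, so $z_*\to0$. Equation (16) then gives the law in Result 1(b).

If $\tau<\infty$, the points $(z_j,X_j)$ converge to a Poisson process with intensity (16). In this limit the positions are independent Gaussians. The ordered levels are $z_j=\ln(\Gamma_j/\tau)$, where the $\Gamma_j$ are the arrival times of a unit Poisson process. The variables $(\Gamma_j/\Gamma_{j+1})^j$ are independent and uniform on $(0,1)$. Hence the variables $j(z_{j+1}-z_j)$ are independent unit exponentials.

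Well $j+1$ is occupied exactly when $\tau$ exceeds

$$
S_j=\sum_{i\le j}(z_{j+1}-z_i)=\sum_{i\le j}i\,(z_{i+1}-z_i). \tag{19}
$$

The thresholds $S_j$ thus form a unit Poisson process, and $K-1$ is Poisson with mean $\tau$. Given $K$, the thresholds $S_1,\dots,S_{K-1}$ are ordered uniform points of $[0,\tau]$. The ordered populations are an affine bijective image of them, and so are uniform on the ordered simplex. This is the law in Result 1(a).

In both cases $z_*=O(1)$, while $K$ and $\sum n_j^2$ are $O(t)$. Since regular cells have $e_j\ge-1-o(1)$, the occupied cells satisfy $e_j\to-1$, $T_j\to0$ and $\Delta n_j\to0$ uniformly. The variation of $T$ across such a cell is exponentially small in $\Lambda$.

### 1.5 Variational bounds

Let $u_j$ be the normalized ground state of an occupied cell, $\mathbf x_j$ its centre, and $\phi_j=\phi(\cdot-\mathbf x_j)$. Our trial state is

$$
\psi_0=\sum_j\sqrt{G_1n_j}\,u_j,\qquad\rho_0=\psi_0^2 .
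$$

We need two properties of the interaction:

$$
\langle\phi^2,D\phi^2\rangle=\int\phi^4,\qquad\Big\|D\rho_0-G_1\sum_jn_j1_{\mathcal C_j}D\phi_j^2\Big\|_2=o(\Delta\sqrt t). \tag{20}
$$

For $D=1$ they are immediate from (14). The dipolar case is proved in Section 3.

Every $\psi$ of mass $G$ satisfies

$$
\mathcal E[\psi]-\mu_0G+\tfrac12\langle\rho_0,D\rho_0\rangle=\langle\psi,(H+D\rho_0-\mu_0)\psi\rangle+\tfrac12\langle\rho-\rho_0,D(\rho-\rho_0)\rangle. \tag{21}
$$

**Upper bound.** By (5), (18) and (20), both $\langle\rho_0,D\rho_0\rangle$ and $\langle\psi_0,(\mu_0-H)\psi_0\rangle$ equal $\Delta G_1\sum n_j^2+o(t\Delta^2)$. The left side of (21) is therefore $o(t\Delta^2)$ at $\psi_0$, and it is no larger at the minimizer.

**Lower bound.** Let $\nu\to\infty$ slowly. Define $W$ to vanish outside the occupied cells, and in $\mathcal C_j$ set

$$
W=G_1n_jD\phi_j^2\quad\text{if }n_j\le\nu,\qquad W=2G_1n_j\phi_j^2\quad\text{if }n_j>\nu .
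$$

By (15) and (20), the lowest Dirichlet eigenvalue of $H+W$ in every regular cell is at least $\mu_0-o(\Delta)$.

In a patch, the negative part of $W$ has $L^2$ norm $O(\nu\Delta)$, and it vanishes unless the patch meets a regular cell. By (12), it lowers the negative levels by at most $C\nu\Delta$. We lift all defects with the potential

$$
W'=\Delta\sum_{\rm defects}(z_*+C\nu-z_i)_+\,1_{\mathcal C_i} .
$$

Then (D) gives $H+W+W'\ge\mu_0-o(\Delta)$ on the whole space.

If $\nu$ grows slowly enough, (17) gives $\|W'\|_2=o(\Delta\sqrt t)$. Also $\sum_{n_j>\nu}n_j^2=o(t)$, so (20) gives $\|D\rho_0-W\|_2=o(\Delta\sqrt t)$. At the minimizer, (21) now yields

$$
c\|\rho-\rho_0\|_2^2\le o(t\Delta^2)+o(\Delta\sqrt t)\,\|\rho\|_2 .
$$

Since $\|\rho_0\|_2=O(\Delta\sqrt t)$, we obtain

$$
\|\rho-\rho_0\|_2=o(\Delta\sqrt t),\qquad\mu=\mu_0+o(\Delta). \tag{22}
$$

The second statement follows because both sides of (21) are now $o(t\Delta^2)$, and $\mu G=\mathcal E+\frac12\langle\rho,D\rho\rangle$.

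Finally, take balls of large fixed radius around the centres. Their total volume is $O(t)$, so (22) gives $\int|\rho-\rho_0|=o(G)$ on them. By (14), they contain all but an arbitrarily small fraction of the mass of $\rho_0$. Since $\rho$ has the same total mass, $\|\rho-\rho_0\|_1=o(G)$. With (14), this proves (4) and completes Result 1.

## 2. Low-lying excitations

### 2.1 Response of a single fragment

Writing $\delta\psi=u+iv$, the linearized Gross–Pitaevskii equation is $\dot u=Av$, $\dot v=-Bu$, with

$$
A=H+D\rho-\mu,\qquad B=A+2\psi D\psi .
$$

Since $\psi>0$ and $A\psi=0$, we have $\langle F\psi,AF\psi\rangle=\int\rho|\nabla F|^2$. In particular $B\ge A\ge0$. The Bogoliubov frequencies are the eigenvalues of $\hat\Omega=(A^{1/2}BA^{1/2})^{1/2}$.

The distribution of oscillator strength of a probe potential $F$ is the normalized spectral measure of $\hat\Omega$ in the vector $A^{1/2}F\psi$.

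**Result 2.** *Fix a nonzero real $F\in C_c^\infty$ and centre it on a fragment. For all but a vanishing fraction of the fragments, its distribution of oscillator strength converges weakly, in probability, to*

$$
\frac{\Omega\,\langle F\phi,\Pi(d\Omega)F\phi\rangle}{\int|\nabla F|^2\phi^2}, \tag{23}
$$

*where $\Pi$ is the spectral resolution of $A_\infty$. For $\tau<\infty$ this holds for every fragment.*

To prove this, note that (22), Markov's inequality and the law of the $n_j$ give, for all but $o(K)$ fragments,

$$
\|\rho-\rho_0\|_{L^2(\mathcal C_j)}=o(\Delta n_j),\qquad\|\rho\|_{L^2(\mathcal C_j)}+\|D\rho\|_{L^2(\mathcal C_j)}=o(1).
$$

Take any sequence of such fragments, centred at the origin. Then

$$
J=\frac{F\psi}{\sqrt{G_1n_j}}\to F\phi\ \text{ in }L^2,\qquad\langle J,AJ\rangle\to\int|\nabla F|^2\phi^2 .
$$

By (6) and (14), for $\zeta$ supported in a fixed ball,

$$
\langle w\zeta,Aw\zeta\rangle=\int\big(w^2|\nabla\zeta|^2+Z\zeta^2\big),\qquad\langle w\zeta,(B-A)w\zeta\rangle\le o(1)\|\zeta\|_4^2. \tag{24}
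$$

Here $w\to1$ uniformly and $Z\to1-Q^2$ in $L^2$ on the ball. In particular, the form of $A$ and the $L^2$ norm together control $\|\zeta\|_{H^1}$.

For $y>0$ define

$$
Y=(\hat\Omega^2+y^2)^{-1}A^{1/2}J,\qquad u=A^{1/2}Y,\qquad v=(J-Bu)/y .
$$

Then $A^{1/2}v=yY$, so

$$
Av=yu,\qquad Bu=J-yv. \tag{25}
$$

The norms $\|Y\|_2$ and $\|\hat\Omega Y\|_2$ are bounded. Hence so are $\langle v,Av\rangle$, $\langle u,Bu\rangle$ and $\|u\|_2^2\le\|Y\|_2\|\hat\Omega Y\|_2$.

We also need a local bound on $v$. For a fixed smooth cutoff $0\le\chi\le1$, the representation of $A$ through $\rho$ gives

$$
\langle\chi^2v,A\chi^2v\rangle\le2\langle v,Av\rangle+C\|\chi v\|_2^2 .
$$

By (24), $\langle\chi^2v,B\chi^2v\rangle\le C(1+\|\chi v\|_2^2)$. Testing the second equation in (25) with $\chi^2v$ gives $y\|\chi v\|_2^2\le C(1+\|\chi v\|_2)$.

Thus $u/w$ and $v/w$ are locally bounded in $H^1$. By (24), their weak limit points solve (25) in distributions, with $A=B=A_\infty$ and $J=F\phi$. The limit of $u$ is square integrable and solves $(A_\infty^2+y^2)u=A_\infty F\phi$, which determines it uniquely. Consequently

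$$
\langle A^{1/2}J,(\hat\Omega^2+y^2)^{-1}A^{1/2}J\rangle=\langle J,u\rangle\to\Big\langle F\phi,\frac{A_\infty}{A_\infty^2+y^2}F\phi\Big\rangle .
$$

The Stieltjes transforms in $\Omega^2$ and the total masses both converge. This proves Result 2.

### 2.2 Breathing and quadrupole oscillations

The line shape (23) depends neither on the sample nor on the population of the fragment. Since $\phi$ decays exponentially, polynomial probes are obtained by removing the cutoff of $F$ after the limit.

**One dimension.** Here $Q=\sqrt2\,\mathrm{sech}\,x$, and $A_\infty=\hat a^\dagger\hat a$ with $\hat a=\partial_x+\tanh x$. Since $\hat a\hat a^\dagger=1-\partial_x^2$, (23) is the normalized spectral measure of $1-\partial_x^2$ in the vector $\hat a(F\phi)=F'\phi$.

For the breathing probe $F=x^2$, the Fourier transform of this vector is proportional to $\tanh(\pi p/2)\,\mathrm{sech}(\pi p/2)$. Restoring units, the fraction of the strength below the frequency $\Omega$ is

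$$
\tanh^3\!\Big(\frac\pi2\sqrt{\frac{\hbar\Omega}{E_*}-1}\Big)\quad\text{for }\hbar\Omega\ge E_*, \tag{26}
$$

and zero below this threshold.

**Three dimensions.** Costin, Huang and Schlag [17] proved that $A_\infty$ has no radial eigenvalue in $(0,1]$.

For the quadrupole sector, let $k=rQ$, so that $k''=k-k^3/r^2$, and let $r_0$ maximize $k$. The function $k'^2-k^2+k^4/2r^2$ decreases to zero, which gives $Q(r_0)^2\ge2$. On $(0,r_0)$, $k$ is the zero-energy Dirichlet–Neumann ground state of $-\partial_r^2+1-Q^2$. Testing with $\sin(\pi r/2r_0)$, and using that $Q$ decreases, gives $Q(r_0)^2-1\le\pi^2/4r_0^2$. Together these bounds show that

$$
r^2Q^2\le\pi^2/2<6 .
$$

The centrifugal barrier $6/r^2$ therefore exceeds $Q^2$ everywhere, and there is no quadrupole eigenvalue in $(0,1]$.

Above 1 the spectrum is absolutely continuous, because $Q^2$ decays exponentially. Both responses are thus continua that begin at the binding energy $E_*$. The two sharp modes of [2] do not survive in this limit.

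The mean frequencies of the continua follow from $A_\infty(F\phi)=-\phi\nabla^2F-2\nabla F\cdot\nabla\phi$, with $F=r^2$ and $F=xy$:

$$
\bar\Omega_{\rm breathing}=\frac{E_*}{\hbar}\,\frac{4\int r^2|\nabla\phi|^2-9}{\int r^2\phi^2},\qquad\bar\Omega_{\rm quadrupole}=\frac{E_*}{\hbar}\,\frac{8\int r^2|\nabla\phi|^2}{5\int r^2\phi^2}. \tag{27}
$$

No constant is left undetermined. For finite $\tau$ we have $\Lambda\simeq6\ln(\ell/\mathcal L)$, so these frequencies exceed the variational scale $\omega(\ell/\mathcal L)^2$ by a factor of order $\ln^2(\ell/\mathcal L)$.

### 2.3 Lowest frequencies of the cloud

Far below $E_*$ there are modes that move atoms between wells. Let $0=\Omega_0<\Omega_1\le\dots$ be the Bogoliubov frequencies, and let $z_1<z_2<\dots$ be the reduced levels of the cells.

**Result 3.** *Let $\tau<\infty$. For each fixed $i$,*

$$
\Omega_{i-1}=\Delta\,(z_i-z_*)_++o(\Delta). \tag{28}
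$$

*Exactly $K-1$ nonzero frequencies are $o(\Delta)$. In physical units, the next one satisfies*

$$
\Pr(\hbar\Omega_K>x\Delta)\to\exp\big[-x-\tau(1-e^{-x})\big],\qquad x\ge0. \tag{29}
$$

We first extend (12) to the whole space. Fix a small $\delta_0$. For $s\ge1$, there are at most $e^\Lambda\Lambda^{O(1)}s^{d/2}$ cubes of side $L_0$ on which $\min T\le s$. By (8), with probability tending to one, $U$ is $(\delta_0,E)$-tame on every $L_0$-cube, with $E=2+\frac12\min T$. Using (7) with $E'=3E/2$, and then (D), gives

$$
\|u\|_4^2\le C\langle u,(H+5)u\rangle\quad\text{for all }u. \tag{30}
$$

Potentials of $L^2$ norm $o(\Delta)$ therefore move the low eigenvalues by $o(\Delta)$. By (20) and (22), we may replace $A$ by $H+W-\mu_0$.

The eigenvalues of this operator are bounded above by restriction to the cells, and below by (D). By (17), with probability tending to one no defect has a level in the relevant range. By (15), the eigenvalues of $A$ are thus

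$$
a_i=\Delta(z_i-z_*)_++o(\Delta).
$$

Since $\hat\Omega^2\ge A^2$, we have $\Omega_{i-1}\ge a_i$.

For the reverse bound, let $\theta_n$ be the normalized eigenfunctions of $A$. The min–max principle on the span of the first $i$ gives

$$
\Omega_{i-1}^2\le a_i^2+C\sum_{n\le i}a_n\int\rho\,\theta_n^2 .
$$

Each integral is $O(\Delta)$ by (30). For $n\le K$ we have $a_n=o(\Delta)$, so these terms are $o(\Delta^2)$.

For $n>K$, use the ground states $u_1,u_2,\dots$ of the cells, including the empty ones. They are orthonormal and satisfy $\langle u_l,Au_l\rangle=a_l+o(\Delta)$. The gaps $a_{l+1}-a_l$ are of order $\Delta$ for $l\ge K$. The spans of $u_1,\dots,u_l$ and $\theta_1,\dots,\theta_l$ therefore agree asymptotically for each such $l$. Hence $\theta_n=\pm u_n+o(1)$ in $L^2$, and also in $L^4$ by (30). Since $\rho_0$ vanishes in the empty cell $n$, (22) gives $\int\rho\,\theta_n^2=o(\Delta)$. This proves (28).

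By (19), $K(z_{K+1}-z_*)=S_K-\tau$ in the limit. This overshoot of a Poisson process is a unit exponential, independent of $K$. The limit in (29) is therefore $\mathbb E\,e^{-Kx}$, which has the stated value.

The self-averaging expected in [2] thus holds for the response of a fragment, but fails for the low frequencies of the cloud.

## 3. Dipolar gas

It remains to prove (20) for dipolar forces. The first identity holds because $\phi^2$ is radial and $3p_z^2/p^2-1$ has zero angular average.

For the second, we must control the long-range fields of arbitrarily many fragments. Laplacians of smooth, compactly supported functions are dense in $L^2$. Given $\epsilon>0$, choose such a function $\zeta$ with $\|\nabla^2\zeta-\phi^2\|_2\le\epsilon$. Its field

$$
D\nabla^2\zeta=(1-\varepsilon_{dd})\nabla^2\zeta+3\varepsilon_{dd}\,\partial_z^2\zeta
$$

is again compactly supported. For large $\Lambda$, the translate $\zeta_j=\zeta(\cdot-\mathbf x_j)$ is supported in cell $j$.

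Replace each $u_j^2$ in $\rho_0$ by $\nabla^2\zeta_j$, apply $D$, and then replace $D\nabla^2\zeta_j$ by $1_{\mathcal C_j}D\phi_j^2$. In both replacements the errors belonging to different cells have disjoint supports. Since $D$ is bounded, the total $L^2$ error is at most

$$
C\big(\epsilon+o(1)\big)\,G_1\Big(\sum_jn_j^2\Big)^{1/2} .
$$

As $\epsilon$ is arbitrary, (20) follows.

Results 1–3 therefore hold unchanged for every fixed $-1/2<\varepsilon_{dd}<1$. In particular, the fragments become spherical, and their number has a limit law independent of $\varepsilon_{dd}$. In this range, the elongation and the suppression of fragmentation found variationally in [2] do not persist as $\Lambda\to\infty$. The reason is that the interaction energy per atom is only of order $E_*/\Lambda$. This suffices to distribute the atoms among the wells, but not to deform a well's bound state.

## Conclusions

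We have determined the Gross–Pitaevskii ground state of a strongly disordered trap in $d=1,2,3$, from a single fragment up to $N\ll N_c$. The fragments have the profile $Q^2$ and size $r_*$. On average one new fragment appears for every $N_1=(1-d/4)\kappa^2/gE_*$ added atoms. A cloud of many fragments has exponentially distributed populations and a Gaussian envelope with radii $R_i$.

The variational frequencies of [2] are replaced by the universal response (23) and, for finitely many fragments, by the random low-energy spectrum (28). Attractive gases, dipolar strengths $\varepsilon_{dd}\ge1$, correlation lengths $b\gtrsim r_*$ and the vicinity of $N_c$ are not covered.
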